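\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dv}{div}
\newcommand{\tv}{\tilde v}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\fa}{\mathfrak a}

\title[Compressible primitive equations for all $\gamma>1$]{Global solutions for large data to the three-dimensional compressible primitive equations for every adiabatic exponent $\gamma>1$}
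\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The three-dimensional compressible primitive equations with constant viscosities and pressure $p=\rho^\gamma$ are shown to have global renormalized weak solutions for all data of finite energy and every $\gamma>1$. Global existence for large data was known only for $\gamma>2$, which excludes all ideal gases. The solutions satisfy weak-strong uniqueness, and they are ordinary weak solutions as long as the density stays bounded in some $L^q$ with $q>2$. The proof rests on a nonlinear interaction Morawetz estimate, which controls both the density and the vertical velocity.
\end{abstract}
\maketitle

\section{Introduction}

Large-scale models of the atmosphere replace the vertical momentum equation of a compressible fluid by the hydrostatic balance. Their mathematical study began with Lions, Temam and Wang \cite{LTW}. For the incompressible version, Cao and Titi \cite{CT} proved that large data give rise to global strong solutions.

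We study large data in the compressible case. Let $G=\R^2/\mathbb Z^2$ and $\Omega=G\times(0,1)$. The operators $\nabla$, $\dv$, $\Delta$ act on the horizontal variable $x\in G$ only, and $D=(\nabla,\partial_z)$. The equations are
\begin{equation}\label{cpe}
\left\{\begin{aligned}
\partial_t\rho+\dv(\rho v)+\partial_z(\rho w)&=0,\\
\rho(\partial_tv+v\cdot\nabla v+w\partial_zv)+\nabla p&=\cA v:=\mu\Delta v+\mu\partial_z^2v+\mu'\nabla\dv v,\\
\partial_zp=0,\qquad p&=\rho^\gamma
\end{aligned}\right.
\end{equation}
in $(0,T)\times\Omega$, where $\mu>0$ and $\nu:=\mu+\mu'>0$. The boundary conditions are
\begin{equation}\label{bc}
\partial_zv=0\quad\text{and}\quad w=0\quad\text{on }G\times\{0,1\}.
\end{equation}

Liu and Titi constructed strong solutions locally in time \cite{LT21}, and globally near incompressible flows \cite{LT20}. Hieber, Iida, Roy and Z\"ochling \cite{HIRZ} used the flow of the vertically averaged velocity to obtain local solutions and small global solutions, also with gravity. In one horizontal dimension, Hieber, Jiu, Ma and Z\"ochling \cite{HJMZ} proved global strong well-posedness for large data. In three dimensions, global weak solutions were first found for degenerate viscosities \cite{LT19,WDJ}. For constant viscosities, Hieber and Mucha \cite{HM} recently proved the existence of global finite-energy weak solutions when $\gamma>2$. Weak-strong uniqueness was shown by Gao, Ne\v casov\'a and Tang \cite{GNT} for large $\gamma$.

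An ideal gas has $1<\gamma\le5/3$, and air has $\gamma=7/5$. The obstruction to reaching this range is the vertical transport. Its weak form contains the product $\rho V\cdot\nabla v$, where $V$ is a vertical primitive of $v-\overline v$. The energy gives $\rho V\in L^2$ if $\gamma>2$. For $\gamma\le2$ it does not make this product integrable, not even at a fixed time. One then also loses the bound on $\partial_t(\rho v)$ from which compactness of the velocity is usually derived.

This article treats the full range $\gamma>1$. Theorem \ref{thm:reg} shows that the vertically averaged equations force $\rho(t)\in L^{\gamma+1}$ for almost every $t$. It also bounds $\rho w$ in $L^2_tH^{-1}_x$ away from a small set, which is removed by an explicit cut-off function. This leads to a renormalized weak formulation. In this class we prove global existence for arbitrary data of finite energy (Theorem \ref{thm:ex}) and weak-strong uniqueness (Theorem \ref{thm:ws}).

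Let us describe the method. The classical pressure estimate \cite{Lio} amounts to differentiating $\|\rho\|^2_{\dot H^{-1}}$ twice in time, and is thus of interaction Morawetz type \cite{CKSTT}. Its convective terms cannot be controlled for small $\gamma$. We use instead the functional
\[
-\int_0^1\!\int_G k^2\log\big(1+k^{-1}e^{s\Delta}\rho\big)\,dx\,ds,\qquad k=s^{-\alpha},\qquad \frac1{\gamma+1}<\alpha<\frac12 .
\]
Its convective terms are bounded by the dissipation because $\alpha<1/2$. By convexity, the vertical shear contributes a positive term, which controls $\rho w$. The pressure term is positive by a Chebyshev-type inequality. Since $\alpha>1/(\gamma+1)$, this term controls the capacity of the set where $\rho$ concentrates.

Several other tools come from earlier work. We use the effective viscous flux of Lions \cite{Lio}, the oscillation defect measure of Feireisl \cite{Fei}, a variant of the approximation scheme of \cite{FNP}, and the relative energy method \cite{FJN}. That the vertical fluctuations enter the effective flux with a favorable sign is the key observation of \cite{HM}. Renormalization goes back to DiPerna and Lions \cite{DL}, and renormalization in the velocity to Lacroix-Violet and Vasseur \cite{LV}. Bounding errors by the energy defect is an idea of \cite{FGSW}.

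Section \ref{sec:main} contains the definitions and the main results. The Morawetz estimate is proved in Section \ref{sec:mor}, and its consequences in Section \ref{sec:cut}. Sections \ref{sec:app} and \ref{sec:glob} construct the solutions. Section \ref{sec:ws} proves weak-strong uniqueness.

\section{Preliminaries and Main Results}\label{sec:main}

A bar denotes the vertical average. We set
\[
u=\overline v,\qquad \tv=v-u,\qquad V=\int_0^z\tv\,dz',\qquad M=\overline{\tv\otimes\tv}.
\]
The form $\fa(v,\varphi)=\int_\Omega\mu Dv:D\varphi+\mu'\dv v\dv\varphi$ satisfies $\fa(v,v)\ge\min(\mu,\nu)\|Dv\|_2^2$.

The density does not depend on $z$, and $\rho w=-\dv(\rho V)$. Averaging \eqref{cpe} gives
\begin{equation}\label{avg}
\partial_t\rho+\dv(\rho u)=0,\qquad
\partial_t(\rho u)+\dv(\rho\,\overline{v\otimes v})+\nabla p=\mu\Delta u+\mu'\nabla\dv u .
\end{equation}
The ordinary weak form of the momentum equation is
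\begin{equation}\label{weak}
\Big[\int_\Omega\rho v\cdot\varphi\Big]_0^\tau=\int_0^\tau\Big(\int_\Omega\rho v\cdot(\partial_t+v\cdot\nabla)\varphi+\rho V\cdot\nabla(v\cdot\partial_z\varphi)+p\dv\varphi\Big)-\fa(v,\varphi)\,dt .
\end{equation}
Test functions $\varphi$ belong to $C^1([0,T];C^2(\overline\Omega;\R^2))$.

\medskip\noindent
{\bf Assumption (A)}: Let $\gamma>1$ and $0<T<\infty$. Let $0\le\rho_0\in L^\gamma(G)$ with $\rho_0\not\equiv0$, and let $v_0\colon\Omega\to\R^2$ be measurable with $\sqrt{\rho_0}\,v_0\in L^2(\Omega)$.
\medskip

Let $E=\int_\Omega\frac12\rho|v|^2+P(\rho)$, where $P(\rho)=\rho^\gamma/(\gamma-1)$, and let $E_0$ be the energy of the data.

\begin{defn}
A pair $(\rho,v)$ is \emph{admissible} if
\[
0\le\rho\in C_w([0,T];L^\gamma(G)),\quad v\in L^2(0,T;H^1(\Omega)),\quad \rho u\in C_w([0,T];L^{\frac{2\gamma}{\gamma+1}}(G)),
\]
if \eqref{avg} holds in distributions with data $(\rho_0,\rho_0\overline{v_0})$, and if the energy inequality
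\[
\cD(\tau):=E_0-E(\tau)-\int_0^\tau\fa(v,v)\,dt\ge0
\]
holds for almost every $\tau$.
\end{defn}

In the construction we also use the pressure $p_\delta=\rho^\gamma+\delta\rho^m$, where $m=\gamma+6$ and $0\le\delta\le1$. Then $\delta\rho^m/(m-1)$ is added to $P$.

\medskip
\leftline{\em 1. The cut-off functions}
Write $[h]_s=e^{s\Delta}h=\Gamma_s*h$, where $\Gamma_s$ is the heat kernel of $\R^2$. Comparing Gaussians gives
\begin{equation}\label{harnack}
[\rho]_s(x)\le\frac{s'}s\exp\Big(\frac{|x-x'|^2}{4(s'-s)}\Big)[\rho]_{s'}(x'),\qquad 0<s<s'.
\end{equation}
Fix smooth functions $f,\zeta\colon[0,\infty)\to[0,1]$ with $f=0$ on $[0,1]$, $f=1$ on $[2,\infty)$, $\zeta(0)=1$ and $\zeta=0$ on $[\frac12,\infty)$. For
\begin{equation}\label{par}
\frac1{\gamma+1}<\alpha<\frac12\qquad\text{and}\qquad K\ge K_0:=4+\int_G\rho_0
\end{equation}
we define the following functions of $(t,x)$:
\[
N=\sup_{0<s\le1}s^\alpha[\rho]_s,\qquad F_s=f\big(s^\alpha[\rho]_s/K\big),\qquad \Theta=\int_0^1F_s\,\frac{ds}s,\qquad \chi=\zeta(\Theta).
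\]
Clearly $\chi=1$ on $\{N\le K\}$. If $s^\alpha[\rho]_s(x)>4K$ with $s\le1$, then $s\le\frac12$, and \eqref{harnack} gives $F_{s'}(x)=1$ for $s'\in[s,2s]$. Hence $\chi=\zeta'(\Theta)=0$ on $\{N>4K\}$. Also $\|1-\chi(t)\|_1\le C/K$, because $f(\xi)\le\xi$. A dot denotes $\partial_t+v\cdot\nabla$, and we define $\dot\chi:=\zeta'(\Theta)\int_0^1\dot F_s\,ds/s$.

\begin{thm}[regularity of admissible pairs]\label{thm:reg}\mbox{}\\
Assume (A) and \eqref{par}, and let $(\rho,v)$ be admissible for $p_\delta$.
\begin{enumerate}[(a)]
\item For some $\kappa>0$, the set of times at which $\sup_xN>K$ has measure at most $CK^{-\kappa}$. For almost every $t$ one has $\rho(t)\in L^{\gamma+1}(G)$, and $F_s(t,\cdot)\equiv0$ for small $s$.
\item $\rho1_{\{N\le4K\}}\in L^{\gamma+1}((0,T)\times G)$, $\chi\in L^2(0,T;H^1(G))$ and $\rho\dot\chi\in L^1((0,T)\times\Omega)$.
\item There is $\mathsf w\in L^2((0,T)\times(0,1))$ such that, for almost every $(t,z)$,
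\[
\Big|\int_G\rho\tv\cdot\nabla\Psi\,dx\Big|\le\mathsf w(t,z)\|\nabla\Psi\|_2
\]
for all $\Psi\in H^1(G)$ that vanish on $\{N(t,\cdot)>4K\}$.
\end{enumerate}
The bounds depend only on $\gamma,\mu,\mu',\alpha,T$, the mass, an upper bound for $E_0$ and, in (b) and (c), on $K$.
\end{thm}

\medskip
\leftline{\em 2. The equation for the vertical shear}
It remains to formulate the equation for $\tv$. A star denotes evaluation at a second height $z_*$. On $Q=G\times(0,1)^2$ the shear $y=v-v_*$ satisfies the pressure-free equation
\begin{equation}\label{shear}
\rho(\partial_t+v\cdot\nabla+w\partial_z+w_*\partial_{z_*})y+\rho(y\cdot\nabla)v_*=\cA v-(\cA v)_* .
\end{equation}
Fix $\beta\in C_c^\infty(\R^2;\R^2)$ with $\beta(y)=y$ for $|y|\le1$. For $L\ge1$ put $B=\beta_L(y):=L\beta(y/L)$, and let $\beta_\infty$ be the identity. For $\psi=\psi(t,x,z)$ define
\begin{align*}
\cF_L(\psi)&=\int_Q\rho\Big\{B\cdot\dot\psi+V\cdot\nabla(B\cdot\partial_z\psi)+\tv_*\cdot\nabla(B\cdot\psi)-\psi\cdot\beta_L'(y)(y\cdot\nabla)v_*\Big\}-\fa(\tv,\psi),\\
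\cE_L(\psi;\tau)&=\Big[\int_Q\rho B\cdot\psi\Big]_0^\tau-\int_0^\tau\cF_L(\psi)\,dt .
\end{align*}
The term at time $0$ is computed from the data. For a classical solution, we apply $\beta_L'(y)$ to \eqref{shear}, test with $\psi$ and use $\rho w=-\dv(\rho V)$. This gives
\begin{equation}\label{class}
\cE_L(\psi;\tau)=\int_0^\tau\!\!\int_Q\psi\cdot(\beta_L'(y)-I)\big(\cA v-(\cA v)_*\big).
\end{equation}
In particular, $\cE_\infty=0$ is the weak form of the equation for $\tv$.

For an admissible pair and $L<\infty$, Theorem \ref{thm:reg} shows that the integrals in $\cF_L(\chi\varphi)$ converge absolutely for almost every $t$, and that $\cF_L(\chi\varphi)\in L^1(0,T)$. We require $\cE_L(\chi\varphi;\tau)\to0$ as $L\to\infty$, at the rate that \eqref{class} gives for classical solutions. Set
\[
\cX_L(\tau)=\cD(\tau)+\int_0^\tau\!\!\int_\Omega\big(|Dv|-L/2\big)_+^2 .
\]

\begin{defn}\label{def:sol}
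An admissible pair is a \emph{renormalized weak solution} of \eqref{cpe}, \eqref{bc} if there is a constant $C_0$ with the following property. For all $\alpha,K$ as in \eqref{par}, all $1\le L<\infty$, all $\ell\ge0$ and all test functions $\varphi$, the function $\psi=\chi\varphi$ satisfies
\begin{equation}\label{ren}
|\cE_L(\psi;\tau)|\le C_0\Big(\frac{\|\varphi\|_\infty+\ell}{L}\,\cX_L(\tau)+\big\|(|D\psi|-\ell)_+\big\|_{L^2((0,\tau)\times\Omega)}\,\cX_L(\tau)^{1/2}\Big)
\end{equation}
for almost every $\tau$.
\end{defn}

Since $\cX_L\le CE_0$, the choice $\ell=\sqrt L$ shows that $\cE_L(\chi\varphi;\cdot)\to0$ in $L^\infty(0,T)$.

\begin{thm}[global existence for large data]\label{thm:ex}\mbox{}\\
Under assumption (A), the system \eqref{cpe}, \eqref{bc} has a renormalized weak solution on $[0,T]$. Every such solution has the following properties.
\begin{enumerate}[(a)]
\item $\rho v\in C_w([0,T];L^{2\gamma/(\gamma+1)}(\Omega))$ and $(\rho v)(0)=\rho_0v_0$.
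\item If $\rho\in L^\infty(I;L^q(G))$ for an interval $I\subset[0,T]$ and some $q>2$, then \eqref{weak} holds for all test functions supported in $I\times\overline\Omega$. In particular, for $\gamma>2$ the solution is an ordinary weak solution.
\end{enumerate}
\end{thm}

\begin{thm}[weak-strong uniqueness]\label{thm:ws}\mbox{}\\
Let $\gamma>1$. Let $(\varrho,U)$ solve \eqref{cpe}, \eqref{bc}, with $0<\varrho\in C^1([0,T]\times G)$ and $U\in C^1([0,T];C^2(\overline\Omega))$. Then every renormalized weak solution with the same data coincides with $(\varrho,U)$.
\end{thm}

\begin{rem}
Only the equation for $\tv$ is renormalized. The equations \eqref{avg} hold in distributions, with the true pressure and without defect measures. For $\gamma\le2$ we do not prove that $\rho V\cdot\nabla v$ is integrable in space and time. The case $\gamma=1$ is not covered. Neither is the no-slip lid used in \cite{HIRZ,HM}, which would add a wall stress to \eqref{avg}.
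\end{rem}

\begin{rem}
Exponents below $2$ also arise from gravity. Consider a hydrostatic atmosphere with polytropic exponent $\gamma_0>1$ and a free upper surface. In the vertical coordinate $p/p_s$, where $p_s$ is the surface pressure, its inviscid equations are those of \eqref{cpe} up to constants, with $\rho=p_s$ and $\gamma=2-1/\gamma_0<2$. Our theorems apply to this model if the eddy viscosity is taken to be $\cA$ in these coordinates.
\end{rem}

\section{A nonlinear interaction Morawetz estimate}\label{sec:mor}

In this section and the next, $(\rho,v)$ is admissible for $p_\delta$, and time integrals run over $(0,\tau)$ for a fixed $\tau\le T$. Implicit constants have the dependence stated in Theorem \ref{thm:reg}. The letter $\theta$ denotes an arbitrarily small positive exponent, and $\kappa$ a positive exponent depending only on $\alpha$ and $\gamma$. Both may change from line to line. We recall the Poincar\'e inequality $\|h\|_{H^1(\Omega)}\lesssim\|Dh\|_2+\|\sqrt\rho\,h\|_2$.

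For $0<s\le1$ and $k\ge\frac12$ set
\[
r=[\rho]_s,\qquad R=k+r,\qquad g(\xi)=\frac{k\xi}{k+\xi},\qquad d(\xi)=k\partial_kg(\xi)=\frac{k\xi^2}{(k+\xi)^2}.
\]
Note that $r\lesssim1/s$ and $g'(r)=(k/R)^2$. With $\omega(h)=1+|h|^2/s$ and $e\in H^1(G)$, define $\hat r\ge r$ and $O\ge0$ by
\begin{align*}
\hat r(x)&=\int_{\R^2}(\omega^2\Gamma_s)(h)\,\rho(x-h)\,dh,\\
(RO^2)(x)&=\int_{\R^2}(\omega\Gamma_s)(h)\,\rho(x-h)\big(|e(x-h)-e(x)|^2+|e(x)-[e]_s(x)|^2\big)\,dh .
\end{align*}

\begin{lem}\label{lem:osc}
One has $\hat r\lesssim\min([\rho]_{2s},s^{-\theta}R)$ and $\|O\|_2^2\lesssim s^{1-\theta}\|\nabla e\|_2^2$.
\end{lem}

\begin{proof}
We have $\omega^2\Gamma_s\lesssim\Gamma_{2s}$, and H\"older's inequality gives $\hat r\lesssim r^{1-\theta}[\rho]_{2s}^\theta\lesssim s^{-\theta}R$. This also settles the second part of $O$, because $\|e-[e]_s\|_2^2\le s\|\nabla e\|_2^2$.

Let $q=\gamma/(\theta(\gamma-1))$. By H\"older's inequality the first part of $RO^2$ is at most
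\[
r^{1-\theta}[\rho^\gamma]_s^{\theta/\gamma}\Big(\int\omega^q\Gamma_s\,|e(x-h)-e(x)|^{2q}dh\Big)^{1/q},
\]
and $[\rho^\gamma]_s\lesssim1/s$. We bound the last factor by a rapidly convergent sum of averages over the discs $|h|<2^i\sqrt s$, $i\ge0$. By the Sobolev--Poincar\'e inequality in two dimensions, the $i$-th average of $|e(x-h)-e(x)|^{2q}$, raised to the power $1/q$, has integral over $G$ at most $C4^is\|\nabla e\|_2^2$.
\end{proof}

The next lemma is the reason for our choice of $g$.

\begin{lem}\label{lem:cheb}
Let $\pi=\rho\,q(\rho)\in L^1(G)$, where $q\ge0$ is nondecreasing. For $\phi\in\{g,d\}$, the function $\cC_\pi[\phi]:=[\pi\phi(\rho)]_s-[\pi]_s\phi(r)$ satisfies
\[
\cC_\pi[\phi](x)\ge\int\Gamma_s(x-x')\rho(x')\big(q(\rho(x'))-q(r(x))\big)\big(\phi(\rho(x'))-\phi(r(x))\big)dx',
\]
and the integrand is nonnegative.
\end{lem}

\begin{proof}
Both functions $\phi$ are increasing, so the integrand is nonnegative. The difference of the two sides equals $q(r)\big([\rho\phi(\rho)]_s-r\phi(r)\big)$. This is nonnegative by Jensen's inequality, because $\xi\phi(\xi)$ is convex. Indeed, for $k=1$ the second derivatives are $2(1+\xi)^{-3}$ and $6\xi(1+\xi)^{-4}$.
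\end{proof}

For $\Lambda\ge1$ put $\pi_\Lambda=(\rho^\gamma-\Lambda\rho)_+$ and $h_\Lambda=\nu\dv u+(\Lambda\rho-\rho^\gamma)_+$. With $k=s^{-\alpha}$ and $0<\sigma\le1$, define
\begin{align*}
\cW(\sigma)&=\int_0^\sigma\!\!\int_0^\tau\!\!\int_\Omega\frac{k^2}{R^2}\Big(|\nabla r|^2+\big|\dv[\rho\tv]_s\big|^2\Big)\,dt\,ds,\\
\cP(\sigma)&=\int_0^\sigma\!\!\int_0^\tau\!\!\int_G\Big([\pi_1]_s\frac{k^2}{R^3}|\nabla r|^2+\frac1s\,\cC_{\pi_1}[d]\Big)\,dt\,ds,\\
S_\Lambda(\sigma)&=\int_0^\sigma\!\!\int_0^\tau\big\|\nabla[h_\Lambda]_s\big\|_2^2\,dt\,ds .
\end{align*}
We shall often use that $\int_0^\infty\|\nabla[h]_s\|_2^2\,ds\le\frac12\|h\|_2^2$. In the next statement, a field $U\ne0$ is needed only in Section \ref{sec:ws}.

\begin{prop}\label{prop:mor}
Let $A\ge1$, let $U$ be a test function with $|\nabla U|\le A$, and put $e=v-U$. Suppose that
\[
\operatorname*{ess\,sup}_{0<t<\tau}\int_\Omega\big(\rho|e|^2+\rho1_{\{\rho>A\}}\big)+\int_0^\tau\!\!\int_\Omega|\nabla e|^2\le X .
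\]
Then, with constants that may depend on $A$ but not on $\Lambda$,
\[
\cW(\sigma)\lesssim\sigma+\sqrt{\sigma X}+\sigma^\kappa X+\frac{S_\Lambda(\sigma)}\Lambda,\qquad
\cP(\sigma)\lesssim\sigma+\sqrt{\sigma X}+\sigma^\kappa X+S_1(\sigma).
\]
In particular, the choice $U=0$, $A=\Lambda=1$ gives $\cW(1)+\cP(1)\lesssim1$.
\end{prop}

\begin{proof}
We work with $k=(s+\iota)^{-\alpha}$, $0<\iota\le1$, and let $\iota\to0$ at the end. We write $g$ and $g'$ for $g(r)$ and $g'(r)$.

\smallskip\noindent{\em Step 1: the identity at scale $s$.}
Put $j=[\rho v]_s$ and
\[
J(t)=\int_G\nabla g\cdot\overline j,\qquad I(t,z)=\int_G\nabla g\cdot\dv[\rho v\otimes v]_s-g'(\dv j)^2 .
\]
By \eqref{avg}, $J$ is absolutely continuous and $\partial_tg=-g'\dv\overline j$. We use
\[
\overline{(\dv j)^2}=(\dv\overline j)^2+\overline{(\dv[\rho\tv]_s)^2},\qquad
p_\delta-\nu\dv u=\Lambda\rho+\pi_\Lambda+\delta\rho^m-h_\Lambda .
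\]
The averaged momentum equation then gives
\begin{equation}\label{id}
\int_\Omega g'\big(|\dv[\rho\tv]_s|^2+\Lambda|\nabla r|^2\big)+\int_G\nabla g\cdot\nabla[\pi_\Lambda+\delta\rho^m]_s
=-\partial_tJ-\overline I+\int_Gg'\nabla r\cdot\nabla[h_\Lambda]_s .
\end{equation}

\smallskip\noindent{\em Step 2: the convective terms.}
Fix $(t,z)$ and let $c=[v]_s$. Let $a(x)$ and $b(x)$ be the first and second moments of $v(x-h)-c(x)$ with respect to $\Gamma_s(h)\rho(x-h)\,dh$. Then
\[
j=rc+a,\qquad[\rho v_iv_l]_s=c_ij_l+a_ic_l+b_{il}.
\]
Put $\Phi=\int_0^r\xi g'(\xi)\,d\xi$. When these formulas are inserted into $I$, the terms with an undifferentiated factor $c$ add up to
\[
\int_Gc_l\big(\partial_i\Phi\,\partial_lc_i-\partial_l\Phi\,\partial_ic_i\big)+c_l\big(\partial_ig\,\partial_la_i-\partial_lg\,\partial_ia_i\big).
\]
Here repeated indices are summed. The brackets are Jacobians, so an integration by parts moves a derivative onto $c_l$. We obtain
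\begin{equation}\label{I}
I=\int_G\Phi\big((\dv c)^2-\partial_ic_l\partial_lc_i\big)+2a_i\,\partial_ic_l\,\partial_lg+\partial_ig\,\partial_lb_{il}-g'(r\dv c+\dv a)^2 .
\end{equation}

Let $Z=RO^2+s\hat r$. Then $\int\omega\Gamma_s\,\rho(x-h)|v(x-h)-c(x)|^2dh\lesssim Z$. Since $|\nabla\Gamma_s|\le(\omega/s)^{1/2}\Gamma_s$, it follows that
\[
|\nabla r|\le\frac{\hat r}{\sqrt s},\quad|a|^2\lesssim rZ,\quad|\nabla a|^2\lesssim\frac{rZ}s+r^2|\nabla c|^2,\quad|\nabla b|\lesssim\frac Z{\sqrt s}+|a||\nabla c| .
\]
Thus the integrand in \eqref{I} is bounded by a multiple of $\Pi|\nabla c|^2+g'\hat rZ/s$, where $\Pi=\Phi+g'\hat r^2$.

We have $\Phi\le\min(r^2,k^2\log(R/k))$. With Lemma \ref{lem:osc} this gives $\Pi\lesssim\min([\rho]_{2s}^2,k^2s^{-\theta})$. Where $[\rho]_{2s}\le2A$, the function $\Pi(1+r)$ is bounded. Elsewhere $1+r\lesssim[\rho1_{\{\rho>A\}}]_{2s}$. Therefore
\[
\int_G\Pi(1+r)\lesssim1+k^2s^{-\theta}X .
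\]
Since $|\nabla c|\le|[\nabla e]_s|+A$ and $g'\hat rR\lesssim k^2s^{-\theta}$, Lemma \ref{lem:osc} now yields
\[
\int_0^\tau|\overline I|\,dt\lesssim1+k^2s^{-\theta}X .
\]

Next, $|j-[\rho e]_s-rU|\lesssim\sqrt s\,\hat r$ and $|[\rho e]_s|^2\le r[\rho|e|^2]_s$. Moreover $\int_G\nabla g\cdot rU=-\int_G\Phi\dv U$. Hence
\[
|J|\lesssim\int_G\Pi+\Big(\frac Xs\int_G\Pi r\Big)^{1/2}\lesssim1+\sqrt{X/s}+\big(k^2+ks^{-1/2}\big)s^{-\theta}X .
\]
By continuity this holds for all $t\in[0,\tau]$. As $\alpha<\frac12$, we conclude that
\begin{equation}\label{conv}
\int_0^\sigma\Big(\sup_t|J|+\int_0^\tau|\overline I|\,dt\Big)ds\lesssim\sigma+\sqrt{\sigma X}+\sigma^\kappa X .
\end{equation}

\smallskip\noindent{\em Step 3: the pressure.}
Let $\pi$ be $\pi_\Lambda$ or $\delta\rho^m$. Lemma \ref{lem:cheb} applies to both. We differentiate $\int_G\cC_\pi[g]=\int_G\pi g(\rho)-[\pi]_sg(r)$ in $s$. Since $[\pi]_s$ and $r$ solve the heat equation and $g''(r)=-2k^2/R^3$, we find
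\[
2\int_G\nabla g\cdot\nabla[\pi]_s=\frac d{ds}\int_G\cC_\pi[g]+2\int_G[\pi]_s\frac{k^2}{R^3}|\nabla r|^2+\frac\alpha{s+\iota}\int_G\cC_\pi[d].
\]
The last two terms are nonnegative. The quantity
\[
\int_0^\tau\!\!\int_G\cC_\pi[g]=\int_0^\tau\!\!\int_G\pi\big(g(\rho)-[g(r)]_s\big)
\]
is nonnegative at $s=\sigma$. It tends to zero as $s\to0$ by dominated convergence, because $g\le\iota^{-\alpha}$.

\smallskip\noindent{\em Step 4: conclusion.}
The last integrand in \eqref{id} is at most $\frac\Lambda2g'|\nabla r|^2+\frac1{2\Lambda}|\nabla[h_\Lambda]_s|^2$. Integrate \eqref{id} over $t\in(0,\tau)$ and $s\in(s_0,\sigma)$, use \eqref{conv} and Step 3, and let $s_0\to0$. All remaining terms on the left are nonnegative, so Fatou's lemma allows us to let $\iota\to0$.
\end{proof}

\section{Estimates for the cut-off and the vertical velocity}\label{sec:cut}

From now on $k=s^{-\alpha}$ and $0<\sigma\le\sigma_0:=16^{-1/\alpha}$. Constants may depend on $K$. We put $\Theta^\sigma=\int_0^\sigma F_s\,ds/s$ and $\dot\Theta^\sigma=\int_0^\sigma\dot F_s\,ds/s$.

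\begin{prop}\label{prop:cut}
In the setting of Proposition \ref{prop:mor} there is $\lambda=\lambda(K,\gamma)$ such that, with norms taken in space and time,
\begin{align}
\iint_{\{N\le4K,\ \rho\ge\lambda\sigma^{-\alpha}\}}\rho^{\gamma+1}&\lesssim\cP(\sigma),\label{c1}\\
\|\nabla\Theta^\sigma\|_2^2&\lesssim\sigma^\kappa\cP(\sigma),\label{c2}\\
\big\|\rho1_{\{N\le4K\}}\dot\Theta^\sigma\big\|_1&\lesssim\sigma^\kappa\big(\cP(\sigma)+\cW(\sigma)+X\big).\label{c3}
\end{align}
\end{prop}

\begin{proof}
Write $\cP(\sigma)=\int_0^\sigma\mathfrak p(s)\,ds/s$ and $\cW(\sigma)=\int_0^\sigma\mathfrak w(s)\,ds/s$.

\smallskip\noindent{\em Step 1: the density.}
Let $N(x')\le4K$ and $|x-x'|\le\sqrt s$. Then $r(x)\le11Kk$ by \eqref{harnack}. Suppose also that $\rho(x')\ge\lambda k/2$ with $\lambda$ large. For $q(\xi)=(\xi^{\gamma-1}-1)_+$ we then have
\[
d(\rho(x'))-d(r(x))\gtrsim k,\qquad q(\rho(x'))-q(r(x))\ge\tfrac12\rho(x')^{\gamma-1}.
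\]
Lemma \ref{lem:cheb} gives $\int_G\cC_{\pi_1}[d]\gtrsim k\int_{\{N\le4K,\,\rho\ge\lambda k/2\}}\rho^\gamma$. If $\rho\ge\lambda\sigma^{-\alpha}$, then $\int_0^\sigma k1_{\{k\le2\rho/\lambda\}}\,ds/s\ge\rho/\lambda$. This proves \eqref{c1}.

\smallskip\noindent{\em Step 2: the gradient.}
Let $F_s^+=f(2r/(Kk))$. The gradients of $F_s$ and $F_s^+$ are supported where $K/2\le r/k\le2K$. There $r\ge2$, so $[\pi_1]_s\ge r^\gamma-r\gtrsim k^\gamma$ by Jensen's inequality. Thus
\begin{equation}\label{gradF}
\|\nabla F_s\|_2^2+\|\nabla F_s^+\|_2^2\lesssim s^{-1}k^{-\gamma-1}\mathfrak p(s)=s^{\alpha(\gamma+1)-1}\mathfrak p(s).
\end{equation}
The exponent is positive, and \eqref{c2} follows from the Cauchy--Schwarz inequality.

\smallskip\noindent{\em Step 3: the material derivative.}
Let $E_s=\{(t,x):N\le4K,\ K\le r/k\le2K\}$. On this set $F_s^+=1$, whereas
\[
[F_s^+]_{s/\sigma_0-s}\le2K^{-1}s^\alpha[\rho]_{s/\sigma_0}\le8\sigma_0^\alpha=\tfrac12 .
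\]
Hence $|E_s|\lesssim s\|\nabla F_s^+\|_2^2\lesssim k^{-\gamma-1}\mathfrak p(s)$. Splitting at $\rho=\lambda k$ and using \eqref{c1}, we get for $s\le\sigma$
\[
\|\rho1_{E_s}\|_2\lesssim k^{(1-\gamma)/2}\big(\mathfrak p(s)+\cP(\sigma)\big)^{1/2}.
\]
The continuity equation gives
\[
\dot r=\dv[\rho\tv]_s+\int\nabla\Gamma_s(h)\cdot\big(v(x)-v(x-h)\big)\rho(x-h)\,dh .
\]
The integral is bounded by a multiple of $s^{-1/2}RO+\hat r$. Since $R\lesssim k$ on $E_s$, Lemma \ref{lem:osc} yields
\[
\|1_{E_s}\dot F_s\|_2\lesssim k^{-1}s^{-1/2}\mathfrak w(s)^{1/2}+s^{-\theta}\big(X+\mathfrak p(s)\big)^{1/2}.
\]
Both $k^{-(1+\gamma)/2}s^{-1/2}$ and $k^{(1-\gamma)/2}s^{-\theta}$ are positive powers of $s$. We multiply the two estimates and integrate against $ds/s$ to obtain \eqref{c3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reg}(a) and (b)]
The scales $s\ge\sigma_0$ are controlled by the energy. Thus (b) follows from Propositions \ref{prop:mor} and \ref{prop:cut}.

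For (a) take $K=K_0$. Suppose that $s^\alpha[\rho(t)]_s(x)>4K_0$ for some $x$ and some $s\le\sigma/2$. For $s'\in[s,2s]$ we then have $F_{s'}(x)=1$, $\int_GF_{s'}\le\frac12$ and $\|\nabla F_{s'}\|_\infty\lesssim s^{-3/2}$. The inequality
\[
\Big\|F-\int_GF\Big\|_\infty\lesssim\|\nabla F\|_2^{1-\theta}\|\nabla F\|_\infty^\theta
\]
shows that $\int_0^\sigma s^{-\theta}\|\nabla F_s(t)\|_2^2\,ds/s\gtrsim1$. By \eqref{gradF}, such times form a set of measure at most $C\sigma^\kappa$. At all other times $N\lesssim1/\sigma$. This proves the first assertion.

In particular $N(t,\cdot)$ is bounded for almost every $t$, and (b) gives $\rho(t)\in L^{\gamma+1}$. The same bound for a smaller value of $\alpha$ shows that $s^\alpha[\rho(t)]_s\to0$ uniformly in $x$ as $s\to0$.
\end{proof}

\begin{prop}\label{prop:w}
One has $\|1_{\{N\le4K\}}(\rho-[\rho]_{2\sigma})\|_{L^2((0,\tau)\times G)}^2\lesssim\cW(\sigma)$. Moreover, there is a function $\mathsf w_\sigma(t,z)$ with $\|\mathsf w_\sigma\|_2^2\lesssim\cW(\sigma)$ such that
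\begin{equation}\label{pair}
\Big|\int_G\big(\rho\tv-[\rho\tv]_{2\sigma}\big)\cdot\nabla\Psi\,dx\Big|\le\mathsf w_\sigma(t,z)\|\nabla\Psi\|_2
\end{equation}
for all $\Psi\in H^1(G)$ that vanish on $\{N(t,\cdot)>4K\}$. In particular, Theorem \ref{thm:reg}(c) holds.
\end{prop}

\begin{proof}
Fix $t$, and let $h\in L^2(G)$ vanish on the open set $\{N>4K\}$. We claim that
\begin{equation}\label{off}
\int_0^{\sigma_0}\!\!\int_G\frac{R^2}{k^2}\big|\nabla[h]_s\big|^2dx\,ds\lesssim\|h\|_2^2 .
\end{equation}
Let $l(x)$ be the distance from $x$ to $\{N\le4K\}$. By \eqref{harnack} with $s'=s+l^2$, we have $R/k\lesssim1+l^2/s$. This settles the region $s\ge l^2$. For $s<l^2$ the support condition gives
\[
|\nabla[h]_s|\lesssim s^{-1/2}e^{-l^2/(16s)}\sup_{s'>0}[\,|h|\,]_{s'} .
\]
The integral $\int_0^{l^2}(1+l^2/s)^2e^{-l^2/(8s)}\,ds/s$ is a finite constant, and the maximal operator is bounded on $L^2$. This proves \eqref{off}.

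For almost every $(t,z)$, both $\rho$ and $\rho\tv$ lie in $L^2(G)$ by Theorem \ref{thm:reg}(a). Therefore
\begin{align*}
\int_G(\rho-[\rho]_{2\sigma})h&=2\int_0^\sigma\!\!\int_G\nabla r\cdot\nabla[h]_s\,ds,\\
\int_G(\rho\tv-[\rho\tv]_{2\sigma})\cdot\nabla\Psi&=2\int_0^\sigma\!\!\int_G\dv[\rho\tv]_s\,\dv[\nabla\Psi]_s\,ds .
\end{align*}
We conclude by the Cauchy--Schwarz inequality and \eqref{off}. Finally, $[\rho\tv]_{2\sigma_0}$ is bounded in $L^2$ by the energy, which gives Theorem \ref{thm:reg}(c).
\end{proof}

\section{Approximate solutions}\label{sec:app}

We first collect compactness arguments that will be used twice. Let $\cR=\nabla\nabla\Delta^{-1}$, where $\Delta^{-1}$ annihilates constants. If $\xi_n\rightharpoonup0$ in $L^{q_1}(G)$ with $1<q_1<\infty$, and if $\phi\in L^q(G)$ for all $q<\infty$, then
\begin{equation}\label{comm}
\cR(\phi\xi_n)-\phi\cR\xi_n\to0\quad\text{in }L^q(G)\text{ for all }q<q_1 .
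\end{equation}
Indeed, the commutator is compact for smooth $\phi$, and the general case follows by approximation. Part (c) of the next lemma is a form of the sign found in \cite{HM}.

\begin{lem}\label{lem:cpt}
Let $0\le\rho_n\to\rho$ in $C_w([0,T];L^{q_0}(G))$ with $q_0>1$, and let $v_n\rightharpoonup v$ in $L^2_tH^1(\Omega)$. Assume that $\sqrt{\rho_n}v_n$ is bounded in $L^\infty_tL^2(\Omega)$. Assume also that $\int_\Omega\rho_nv_n\cdot\varphi$ is relatively compact in $L^1(0,T)$ for every $\varphi\in C^2(\overline\Omega)$.
\begin{enumerate}[(a)]
\item $\rho_n|v_n-v|^2\to0$ in $L^1((0,T)\times\Omega)$.
\item Let $q_1>2$ and $q_2$ be finite, with $1/q_0+1/q_i<1$. Let $\xi_n\to0$ in $C_w([0,T];L^{q_1}(G))$, and suppose that
\begin{gather*}
\partial_t\xi_n+\dv(\xi_nu)=\dv f_n+c_n,\\
\partial_t(\rho_nu_n)+\dv(\rho_n\overline{v_n\otimes v_n})+\nabla p_n=\mu\Delta u_n+\mu'\nabla\dv u_n+\dv f_n'.
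\end{gather*}
Here $f_n\to0$ in $L^2_tL^{q_2}_x$, $c_n\rightharpoonup0$ in $L^2$, $f_n'\to0$ in $L^1_tL^{q_1'}_x$, and $p_n\in L^1_tL^{q_1'}_x$ is bounded in $L^1$. Then, in distributions,
\[
(p_n-\nu\dv u_n)\xi_n+\rho_nM:\cR\xi_n\to0 .
\]
\item Let $\eta_n$ be bounded in $L^q((0,T)\times G)$ with $q>2$, and let $\eta_n(t)\rightharpoonup0$ in $L^{q_0}(G)$ for almost every $t$. Then every weak limit of $\eta_n\cR\eta_n$ is positive semidefinite.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Since $\rho_n\to\rho$ in $C_tH^{-1}(G)$, the weak limit of $\rho_nv_n$ is $\rho v$. This sequence is bounded in $L^{2q_0/(q_0+1)}(G;L^2(0,1))$ uniformly in time, and this space embeds compactly into $H^1(\Omega)'$. Thus $\rho_nv_n\to\rho v$ in $L^2_tH^1(\Omega)'$. Now expand the square.

(b) Test the momentum equation with $\phi\nabla\Delta^{-1}\xi_n$, where $\phi\in C_c^\infty((0,T)\times G)$. Both $\nabla\Delta^{-1}\xi_n$ and $\int_G\xi_n$ tend to zero uniformly. The terms with $f_n$ and $f_n'$ vanish in the limit. So does the term with $c_n$, because $\rho_nu_n$ converges in $L^2_tH^{-1}$.

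By (a) and interpolation, for every $q<q_0$,
\[
\rho_n(u_n-u)\to0\ \text{ in }L^2_tL^q_x,\qquad\rho_n(\overline{v_n\otimes v_n}-u\otimes u-M)\to0\ \text{ in }L^1_tL^q_x .
\]
Apart from the asserted terms, there remains only $\iint\phi\rho_nu\cdot\big((\cR\xi_n)u-\cR(\xi_nu)\big)$. It tends to zero by \eqref{comm} and dominated convergence in time.

(c) Let $\phi$ be smooth and $a\in\R^2$. By \eqref{comm} and the bound in $L^q$,
\[
\iint\phi^2\eta_n\,a\cdot(\cR\eta_n)a=\iint\phi\eta_n\,a\cdot\cR(\phi\eta_n)a+o(1).
\]
The last integral is nonnegative by Plancherel's theorem.
\end{proof}

Suppose in addition that $\rho_n\to\rho$ in $L^1$, that $\cD_n\ge0$, and that the initial energies converge to $E_0$. We record two consequences.

First, $v_n\to v$ in measure on $\{\rho>0\}$. Hence the weak limit $B^\sharp$ of $\beta_L(y_n)$ in $L^2_tH^1(Q)$ equals $B$ on this set, and therefore
\begin{equation}\label{vac}
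\rho B^\sharp=\rho B,\qquad\rho\nabla B^\sharp=\rho\nabla B .
\end{equation}

Second, along a subsequence $\liminf E_n(\tau)\ge E(\tau)$ for almost every $\tau$. This gives $\limsup\big(\cD_n(\tau)+\int_0^\tau\fa(v_n-v,v_n-v)\big)\le\cD(\tau)$. Thus $\cD\ge0$ and
\begin{equation}\label{usc}
\limsup_{n\to\infty}\cX_{L,n}(\tau)\le C(\mu,\mu')\,\cX_L(\tau).
\end{equation}

\begin{prop}\label{prop:app}
Let $0<\delta\le1$, and let $\rho_0>0$ and $v_0$ be smooth. There is an admissible pair for $p_\delta$ with $\rho\in L^{m+1}((0,T)\times G)$ that satisfies \eqref{ren} with $\psi=\varphi$ for all test functions $\varphi$. The constant $C_0$ depends only on $\mu$, $\mu'$ and $\beta$.
\end{prop}

\begin{proof}
{\em Step 1: the regularized system.}
For $\eps>0$ put $a=[v]_{\eps^2}$ and $\rho w=-\dv(\rho\int_0^z\tilde a)$. Consider
\begin{equation}\label{eps}
\begin{aligned}
\partial_t\rho+\dv(\rho\overline a)&=\eps\Delta\rho,\\
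\rho(\partial_tv+a\cdot\nabla v+w\partial_zv)-\eps\nabla\rho\cdot\nabla v+\nabla[p_\delta]_{\eps^2}&=\cA v,
\end{aligned}
\end{equation}
with $\partial_zv=0$ on $\partial\Omega$.

Compute $a$ from a given $v^\circ\in C([0,T];L^2(\Omega))$. The first equation has a positive solution in $C^1_tC^\infty_x$. The second is then linear and uniformly parabolic, and its first-order terms are bounded in $L^2$ by $C\|v\|_{H^1}^{1/2}\|v\|_{H^2}^{1/2}$. It has a unique solution $v\in H^1_tL^2\cap L^2_tH^2$. The map $\mathcal S\colon v^\circ\mapsto v$ is continuous and compact on $C_tL^2$.

If $v=\vartheta\mathcal S(v)$ with $0\le\vartheta\le1$, testing with $v$ gives
\[
\int_\Omega\Big(\frac12\rho|v|^2+\vartheta P(\rho)\Big)(\tau)+\int_0^\tau\Big(\fa(v,v)+\vartheta\eps\int_GP''(\rho)|\nabla\rho|^2\Big)dt\le E_0 .
\]
This bounds $\dv\overline a$ in $L^2_tL^\infty_x$, hence $\rho$ from above and below, and hence $v$ in $C_tL^2$. Schaefer's fixed point theorem yields a solution $(\rho_\eps,v_\eps)$ of \eqref{eps}.

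\smallskip\noindent{\em Step 2: the shear equation.}
The computation leading to \eqref{class} applies to \eqref{eps}. In $\cF_L$ the transporting fields are replaced by their mollifications, and a term $\eps B\cdot(\nabla\rho\cdot\nabla)\psi$ appears. Put $Y=|Dv|+|(Dv)_*|$. After an integration by parts, the right-hand side of \eqref{class} is bounded by
\[
C\iint_{\{|y|>L\}}\big(L^{-1}|\psi|Y^2+|D\psi|Y\big).
\]
Since $(|y|-L/2)_+\le\int_0^1(|\partial_zv|-L/2)_+dz$, we have $\iint_{\{|y|>L\}}(L^2+Y^2)\le C\cX_L$. Moreover,
\[
|D\psi|Y\le\ell L^{-1}(L^2+Y^2)+(|D\psi|-\ell)_+Y .
\]
Thus the modified $\cE_L$ satisfies \eqref{ren}.

\smallskip\noindent{\em Step 3: the limit $\eps\to0$.}
Uniformly in $\eps$, the density is bounded in $L^\infty_tL^m_x$ and $v_\eps$ in $L^2_tH^1$. The functions $\sqrt\eps\nabla\rho_\eps$ and $\sqrt\eps\nabla\rho_\eps^{m/2}$ are bounded in $L^2$. Ladyzhenskaya's inequality gives $\|\nabla p_\delta\|_{4/3}\lesssim\eps^{-3/4}$, so $[p_\delta]_{\eps^2}-p_\delta\to0$ in $L^{4/3}$. Also $a_\eps-v_\eps\to0$ in $L^2_{t,z}L^q_x$ for every finite $q$.

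Since $\rho_\eps a_\eps$ is bounded in $L^2$, the weak form of \eqref{eps} bounds $\int_\Omega\rho_\eps v_\eps\cdot\varphi$ in $W^{1,1}(0,T)$. Hence Lemma \ref{lem:cpt} applies along a subsequence, with $q_0=m$. Testing the averaged momentum equation with $\nabla\Delta^{-1}\rho_\eps$ bounds $\rho_\eps$ in $L^{m+1}$, since all terms other than the pressure are controlled by the bounds above.

We use parts (b) and (c) of the lemma with $\xi_\eps=\eta_\eps=\rho_\eps-\rho$, $q_1=m$, $q_2=2$, $c_\eps=0$ and
\[
f_\eps=\eps\nabla\rho_\eps-\rho_\eps(\overline{a_\eps}-u),\qquad f_\eps'=\eps u_\eps\otimes\nabla\rho_\eps+\rho_\eps\overline{v_\eps\otimes(v_\eps-a_\eps)} .
\]
As $p_\delta$ is increasing, the weak limit of $(\rho_\eps-\rho)\dv u_\eps$ is nonnegative. On the other hand,
\[
\Big[\int_G\rho_\eps\log\rho_\eps\Big]_0^\tau\le-\int_0^\tau\!\!\int_G\rho_\eps\dv u_\eps+O(\sqrt\eps).
\]
The limit satisfies the corresponding equality, because solutions of the continuity equation with $\rho\in L^2$ and $u\in L^2_tH^1$ are renormalized \cite{DL}. Thus $\limsup\int_G\rho_\eps\log\rho_\eps\le\int_G\rho\log\rho$, and $\rho_\eps\to\rho$ in $L^1$ by strict convexity.

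Consequently $\rho_\eps a_\eps\to\rho v$ in $L^2$, and the pressures converge in $L^1$. With \eqref{vac} and \eqref{usc}, we may pass to the limit in the averaged equations and in Step 2.
\end{proof}

\section{Global in time existence}\label{sec:glob}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
{\em Step 1: properties (a) and (b).}
Let $\varphi\in C^2(\overline\Omega)$. The energy bound gives $\int_Q\rho|y-\chi B|\lesssim L^{-1}+K^{-\kappa}$, uniformly in time. Hence, for almost every $\tau$,
\begin{equation}\label{time}
\Big|\Big[\int_\Omega\rho\tv\cdot\varphi\Big]_0^\tau-\int_0^\tau\cF_L(\chi\varphi)\,dt\Big|\le C(L^{-1}+K^{-\kappa})+|\cE_L(\chi\varphi;\tau)|,
\end{equation}
with $C$ independent of $K$ and $L$. Let $L\to\infty$ and then $K\to\infty$. We see that $\int_\Omega\rho\tv\cdot\varphi$ is a uniform limit of continuous functions with the correct initial value. This proves (a).

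For (b) we may assume $q<\gamma+1$, and we take $\alpha=1/q$. Then $N$ is bounded on $I\times G$, so $\chi=1$ there for large $K$. Since $\rho v\in L^2(I\times\Omega)$, dominated convergence gives $\cE_\infty(\varphi;\tau)=0$. Add the second equation of \eqref{avg}, tested with $\overline\varphi$. The result differs from \eqref{weak} by the integral of $\rho\,\partial_z\big(V\cdot\nabla(u\cdot\varphi)\big)$, which is zero.

\smallskip\noindent{\em Step 2: the approximating sequence.}
Choose smooth data $\rho_0^n>0$ and $v_0^n$ with the same mass as $\rho_0$, and numbers $\delta_n\downarrow0$, such that
\[
\rho_0^n\to\rho_0\ \text{ in }L^\gamma,\qquad\sqrt{\rho_0^n}\,v_0^n\to\sqrt{\rho_0}\,v_0\ \text{ in }L^2,\qquad\delta_n\int_G(\rho_0^n)^m\to0 .
\]
Let $(\rho_n,v_n)$ be given by Proposition \ref{prop:app}. The estimates of Sections \ref{sec:mor} and \ref{sec:cut} hold uniformly in $n$. Along a subsequence, $\rho_n\to\rho$ in $C_w([0,T];L^\gamma)$, $\rho_nu_n\to\rho u$ in $C_w([0,T];L^{2\gamma/(\gamma+1)})$, and $v_n\rightharpoonup v$ in $L^2_tH^1$.

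Fix $\alpha$ and $K$. Since $1/m<\alpha$, only scales $s\ge s_n>0$ contribute to $\chi_n$. Thus $\chi_n\varphi$ is a test function, and \eqref{ren} holds for $\psi=\chi_n\varphi$.

For $s\ge\sigma$, the functions $[\rho_n]_s$ and $[\rho_nu_n]_s$ converge uniformly together with their spatial derivatives. The remaining scales are controlled by \eqref{c2} and by $\|\Theta_n^\sigma(t)\|_1\lesssim\sigma^\alpha$. Hence
\begin{equation}\label{chi}
\chi_n\to\chi\quad\text{in }C([0,T];L^1(G))\cap L^2(0,T;H^1(G)).
\end{equation}
In particular, $\cE_{L,n}(\chi_n\varphi;\cdot)\to0$ as $L\to\infty$, uniformly in $n$. For fixed $K$ and $L$, the functions $\cF_{L,n}(\chi_n\varphi)$ are bounded in $L^1(0,T)$. By \eqref{time}, the sequence $\int_\Omega\rho_n\tv_n\cdot\varphi$ is therefore arbitrarily close to bounded sequences in $W^{1,1}(0,T)$. Thus Lemma \ref{lem:cpt} applies with $q_0=\gamma$.

Next, test the averaged momentum equation with $\nabla\Delta^{-1}\rho_n^\theta$ for a small $\theta>0$, as in \cite{Lio,FNP}. The inertial terms are controlled because $\rho_n\overline{|v_n|^2}$ is bounded in $L^1_tL^q_x$ and $\rho_nu_n$ in $L^2_tL^q_x$ for all $q<\gamma$. We obtain $\iint p_{\delta_n}(\rho_n)\rho_n^\theta\le C$. Hence $\rho_n^\gamma$ is uniformly integrable and $\delta_n\rho_n^m\to0$ in $L^1$.

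\smallskip\noindent{\em Step 3: oscillations of the density.}
Let $T_j(\xi)=jT_1(\xi/j)$, where $T_1$ is smooth and concave, equals $\xi$ on $[0,1]$, and equals $2$ on $[3,\infty)$. Angular brackets denote weak limits along a diagonal subsequence. Put $\xi_n=T_j(\rho_n)-\langle T_j(\rho_n)\rangle$ and
\begin{gather*}
D_j=\langle\xi_n\dv u_n\rangle,\qquad\mathsf H_j=\langle\rho_n\cR\xi_n\rangle,\\
o_j=\big\langle|T_j(\rho_n)-T_j(\rho)|^{\gamma+1}\big\rangle,\qquad\mathfrak e=\big\langle|\dv(u_n-u)|^{1+1/\gamma}\big\rangle\in L^1 .
\end{gather*}
By the renormalized continuity equation for $\rho_n$, Lemma \ref{lem:cpt}(b) applies with $f_n=-T_j(\rho_n)(u_n-u)$ and large $q_1,q_2$. Since $\xi^\gamma$ is convex and $T_j$ is concave,
\[
\langle\rho_n^\gamma\xi_n\rangle\ge\big\langle(\rho_n^\gamma-\rho^\gamma)(T_j(\rho_n)-T_j(\rho))\big\rangle\ge o_j .
\]
Also $D_j=\langle(T_j(\rho_n)-T_j(\rho))\dv(u_n-u)\rangle$. We conclude that
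\begin{equation}\label{flux}
\nu D_j\ge o_j+M:\mathsf H_j,\qquad|D_j|\le o_j^{1/(\gamma+1)}\mathfrak e^{\gamma/(\gamma+1)} .
\end{equation}

The matrix $\mathsf H_j$ need not have a sign, but it acquires one as $j\to\infty$. By Theorem \ref{thm:reg}(b), the sequence $\eta_n=\chi_n\rho_n-\chi\rho$ is bounded in $L^{\gamma+1}$. By \eqref{chi} and \eqref{comm},
\[
\chi^2\mathsf H_j=\langle\eta_n\cR(\chi\xi_n)\rangle=\big\langle\eta_n\cR\big(\chi_nT_j(\rho_n)-\chi\langle T_j(\rho_n)\rangle\big)\big\rangle .
\]
The argument of $\cR$ in the last term differs from $\eta_n$ by at most $Cj^{(1-\gamma)/2}$ in $L^2$. Hence $\chi^2\mathsf H_j\to\langle\eta_n\cR\eta_n\rangle$ in $L^1$, and the limit is positive semidefinite by Lemma \ref{lem:cpt}(c). Since $M\ge0$, and since $\chi\to1$ in $L^1$ as $K\to\infty$, the negative part $(M:\mathsf H_j)_-$ tends to zero in measure.

By \eqref{flux} and Young's inequality, $o_j\le C\mathfrak e+2(M:\mathsf H_j)_-$. The functions $o_j$ increase with $j$, because $T_j'$ does. Therefore $o_j\le C\mathfrak e$ and $|D_j|\le C\mathfrak e$ for all $j$. With dominated convergence we arrive at
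\begin{equation}\label{osc}
\sup_j\iint o_j<\infty,\qquad\lim_{j\to\infty}\iint(D_j)_-=0 .
\end{equation}

\smallskip\noindent{\em Step 4: strong convergence of the density.}
We use Feireisl's lemma; see \cite{Fei} and \cite[Lemma 3.8]{FN}. It concerns renormalized solutions of the continuity equation with $\rho_n\rightharpoonup\rho$ in $L^1$ and $u_n\rightharpoonup u$ in $L^2_tH^1$. If $\sup_j\limsup_n\|T_j(\rho_n)-T_j(\rho)\|_q<\infty$ for some $q>2$, then $(\rho,u)$ is renormalized as well. By \eqref{osc} it applies with $q=\gamma+1$.

For $b_j(\xi)=\xi\int_1^\xi T_j(\xi')\xi'^{-2}d\xi'$ we obtain
\[
\lim_{n\to\infty}\int_G\big(b_j(\rho_n)-b_j(\rho)\big)(\tau)=\int_0^\tau\!\!\int_G\big(T_j(\rho)-\langle T_j(\rho_n)\rangle\big)\dv u-D_j .
\]
As $j\to\infty$, the factor in front of $\dv u$ tends to zero in $L^1$ and is bounded in $L^{\gamma+1}$. So it tends to zero in $L^2$. Moreover, $b_j(h)\to h\log h$ in $L^1$, uniformly for $h\ge0$ in bounded subsets of $L^\gamma$. By \eqref{osc}, $\limsup_n\int_G\rho_n\log\rho_n\le\int_G\rho\log\rho$ for almost every $\tau$. Thus $\rho_n\to\rho$ and $p_{\delta_n}(\rho_n)\to\rho^\gamma$ in $L^1$. Together with Lemma \ref{lem:cpt}(a), this shows that $(\rho,v)$ is admissible.

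\smallskip\noindent{\em Step 5: the shear equation.}
For fixed $\Lambda$, the functions $(\Lambda\rho_n-\rho_n^\gamma)_+$ now converge in $L^2$. Hence $\limsup_{\sigma\to0}\limsup_nS_{\Lambda,n}(\sigma)$ is bounded independently of $\Lambda$. Letting $\Lambda\to\infty$ in Proposition \ref{prop:mor} gives
\begin{equation}\label{small}
\lim_{\sigma\to0}\limsup_{n\to\infty}\cW_n(\sigma)=0 .
\end{equation}

We pass to the limit in $\cE_{L,n}(\chi_n\varphi;\tau)$ term by term. The viscous term, the term $\rho_n\chi_nB_n\cdot\dot\varphi$ and, for almost every $\tau$, the boundary terms converge by \eqref{chi}, Lemma \ref{lem:cpt}(a) and Step 4.

In the term $\rho_n\dot\chi_nB_n\cdot\varphi$, the scales $s\ge\sigma$ converge for the same reasons. The scales $s<\sigma$ contribute $O(\sigma^\kappa)$ by \eqref{c3}, both for the sequence and for the limit.

The coefficient $\chi_n\rho_n\beta_L'(y_n)\otimes y_n$ of $\nabla v_{n*}$ converges in measure and is bounded in $L^{\gamma+1}$. So it converges in $L^2$.

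The two remaining terms are vertical integrals of pairings $\int_G\rho_n\tv_n\cdot\nabla\Psi_n$, where $\Psi_n$ is $\chi_nB_n\cdot\varphi$ or $\chi_nB_n\cdot\partial_z\varphi$. These functions converge weakly in $L^2_{t,z,z_*}H^1_x$ and vanish on $\{N_n>4K\}$. By \eqref{pair} and \eqref{small}, we may replace $\rho_n\tv_n$ by $[\rho_n\tv_n]_{2\sigma}$ with a small error, and likewise for the limit. The mollified fields converge strongly in $L^2$. By \eqref{vac}, the limits are the required terms.

Finally, \eqref{usc} and \eqref{chi} control the right-hand side of \eqref{ren}. Thus $(\rho,v)$ is a renormalized weak solution.
\end{proof}

\section{Weak-strong uniqueness}\label{sec:ws}

For $\gamma<2$ the relative energy does not control $\rho-\varrho$ in $L^2$. We make up for this by applying Proposition \ref{prop:mor} at a scale $\sigma$ proportional to the relative energy.

\begin{proof}[Proof of Theorem \ref{thm:ws}]
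Fix $\alpha$ as in \eqref{par}, and let $W$ be the vertical velocity of $(\varrho,U)$. Put
\begin{gather*}
e=v-U,\qquad Y=U-U_*,\qquad j=\rho\tv-\varrho\tilde U,\qquad\mathcal J=\int_0^zj\,dz',\\
\cH=\int_\Omega\tfrac12\rho|e|^2+P(\rho|\varrho),\qquad P(\rho|\varrho)=P(\rho)-P(\varrho)-P'(\varrho)(\rho-\varrho),\\
X(\tau)=\operatorname*{ess\,sup}_{(0,\tau)}(\cH+\cD)+\int_0^\tau\|De\|_2^2\,dt .
\end{gather*}
With $A=1+2\|\varrho\|_\infty+2\|DU\|_\infty$ we have
\begin{equation}\label{coer}
\int_{\{\rho>A\}}\rho^\gamma+\int_{\{\rho\le A\}}|\rho-\varrho|^2\lesssim\cH,\qquad
\int_\Omega|\rho-\varrho||e|\lesssim\cH+\cH^{1/2}\|De\|_2 .
\end{equation}

Let $[0,t_0]$ be the maximal interval on which $X=0$, and suppose that $t_0<T$. By Theorem \ref{thm:ex}(a), $\cH+\cD$ agrees almost everywhere with a continuous function that vanishes on $[0,t_0]$. Thus $X(\tau)\to0$ as $\tau\downarrow t_0$. Also $\int_0^\tau\cH\le(\tau-t_0)X(\tau)$.

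\smallskip\noindent{\em Step 1: the relative energy.}
Apart from $E-\int_Q\rho y\cdot U$, the functional $\cH$ is affine in $\rho$ and $\rho u$. Hence \eqref{avg} gives
\[
(\cH+\cD)(\tau)+\Big[\int_Q\rho y\cdot U\Big]_0^\tau=\int_0^\tau\mathcal G\,dt,
\]
where $\mathcal G\in L^1(0,T)$ is an explicit functional of $(\rho(t),v(t))$. For almost every $t$,
\begin{multline*}
\mathcal G-\cF_\infty(U)+\fa(e,e)=-\int_\Omega\mathcal J\cdot\nabla(e\cdot\partial_zU)\\
-\int_\Omega\Big(\rho e\cdot(e\cdot\nabla)U+(\gamma-1)P(\rho|\varrho)\dv U+(\rho-\varrho)\,e\cdot\big(\cA U/\varrho-W\partial_zU\big)\Big).
\end{multline*}
For smooth arguments this is the usual relative energy identity, written with $\rho(w-W)=-\dv\mathcal J-(\rho-\varrho)W$. Both sides are continuous on $L^{\gamma+1}(G)\times H^1(\Omega)$, so Theorem \ref{thm:reg}(a) gives the general case.

We isolate the critical quadratic part of $\cF_\infty(U)$,
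\[
\mathcal B=\int_Q\mathcal J\cdot\nabla\big((y-Y)\cdot\partial_zU\big)+j_*\cdot\nabla\big((y-Y)\cdot U\big)-U\cdot\big((j-j_*)\cdot\nabla\big)e_* .
\]
Using $\overline j=0$ and an integration by parts in $z$, we find
\[
\mathcal B=\int_\Omega\mathcal J\cdot\nabla(e\cdot\partial_zU)+\overline e\cdot(j\cdot\nabla)U-e\cdot(j\cdot\nabla)\overline U .
\]
Note that $|j|\lesssim\rho|\tilde e|+|\rho-\varrho|$.

Let $K\ge\max(K_0,2A)$ and $L\ge2A$, so that $\chi B=y$ at time zero. Put $\mathcal Z=\cF_L(\chi U)-\cF_\infty(U)+\mathcal B$. The preceding identities and \eqref{coer} give
\begin{equation}\label{rel}
(\cH+\cD)(\tau)+\frac12\int_0^\tau\fa(e,e)\le C\int_0^\tau\cH+C\int_Q\rho|\chi B-y|(\tau)+|\cE_L(\chi U;\tau)|+\int_0^\tau|\mathcal Z| .
\end{equation}

\smallskip\noindent{\em Step 2: the errors due to renormalization.}
In this step $C$ does not depend on $K$ and $L$, whereas $C'$ may. Since $f(\xi)\le2(\xi-\frac12)_+$, we have $K\int_G\Theta\le C\int_G(\rho-K/2)_+$. Hence
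\[
\int_G(1+\rho)(1-\chi)\le CK^{1-\gamma}\cH .
\]
If $|y|>L$, then $|y-Y|\ge|y|/2$. Therefore $|B-y|\le CL^{-1}|e-e_*|^2$, and
\[
\int_Q\rho|\chi B-y|\le C\big(L^{-1}+K^{(1-\gamma)/2}\big)\cH .
\]
Next, $\cX_L\le X$, and \eqref{ren} with $\ell=\|DU\|_\infty$ gives
\[
|\cE_L(\chi U;\tau)|\le CL^{-1}X+C\|\nabla\chi\|_{L^2((0,\tau)\times G)}X^{1/2}.
\]

Let $\mathcal U=\int_0^z\tilde U$. Since $j-j_*=\rho y-\varrho Y$, we can write $\mathcal Z=\mathcal Z_1+\dots+\mathcal Z_5$ with
\begin{align*}
\mathcal Z_1&=\int_Q\rho(\chi B-y)\cdot\dot U+\rho U\cdot\big(I-\chi\beta_L'(y)\big)(y\cdot\nabla)U_*+\rho\dot\chi\,B\cdot U,\\
\mathcal Z_2&=\int_Q\varrho\,\mathcal U\cdot\nabla\big((\chi B-y)\cdot\partial_zU\big)+\varrho\tilde U_*\cdot\nabla\big((\chi B-y)\cdot U\big),\\
\mathcal Z_3&=\int_Q\mathcal J\cdot\nabla\big((\chi B-Y)\cdot\partial_zU\big)+j_*\cdot\nabla\big((\chi B-Y)\cdot U\big),\\
\mathcal Z_4&=\int_QU\cdot\big(\varrho(Y\cdot\nabla)e_*-\chi\rho\,\beta_L'(y)(y\cdot\nabla)e_*\big),\qquad
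\mathcal Z_5=\fa\big(\tv,(1-\chi)U\big).
\end{align*}
We estimate these terms at a fixed time. The bounds above give $|\mathcal Z_1|\le C'(\cH+\|\rho\dot\chi\|_1)$. Integrating by parts onto the smooth factors gives
\[
|\mathcal Z_2|\le CL^{-1}\|De\|_2^2+C'\cH,\qquad|\mathcal Z_5|\le C\cH+C\big(\cH^{1/2}+\|\nabla\chi\|_2\big)\|De\|_2 .
\]
The function $\beta_L'(y)\otimes y$ is bounded and Lipschitz, and it equals $I\otimes Y$ at $y=Y$. Also $|\{\rho<\varrho/2\}|\le C\cH$. Hence
\[
|\mathcal Z_4|\le C'\big(\cH^{1/2}+\|\chi(\rho-\varrho)\|_2\big)\|De\|_2 .
\]

In $\mathcal Z_3$ write $\chi B-Y=\chi(B-Y)-(1-\chi)Y$. The second part contributes at most $C(\cH+\|\rho\dot\chi\|_1)$. To see this, use $\tv\cdot\nabla\chi=\dot\chi-\overline{\dot\chi}$ and integrate the terms $\varrho\tilde U\cdot\nabla\chi$ by parts. The first part vanishes on $\{N>4K\}$, and its norm in $L^2_{z,z_*}H^1_x$ is at most $C'(\|De\|_2+\|\nabla\chi\|_2)$. Thus \eqref{pair} applies to it.

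Now fix $K$ and $L$ so large that the terms $C(L^{-1}+K^{(1-\gamma)/2})X$ can be absorbed after taking the supremum in \eqref{rel}. By Proposition \ref{prop:w} and Young's inequality, for every $\sigma\le\sigma_0$,
\begin{equation}\label{fin}
X\lesssim\int_0^\tau\cH+\|\rho\dot\chi\|_1+\|\nabla\chi\|_2^2+\cW(\sigma)+\big\|[\rho]_{2\sigma}-\varrho\big\|_2^2+\big\|[\rho\tv]_{2\sigma}-\varrho\tilde U\big\|_2^2 .
\end{equation}
Here $X=X(\tau)$, and the norms are taken in space and over $(0,\tau)$.

\smallskip\noindent{\em Step 3: the choice of scale.}
Let $0<\eta\le1$ and $\sigma=\eta X$, with $\tau>t_0$ close to $t_0$. By \eqref{coer} we have $[\rho]_s\le A+CX/s$ on $(0,\tau)$. For $s\ge\sigma$ this gives
\[
s^\alpha[\rho]_s\le A+C\eta^{\alpha-1}X^\alpha\le K
\]
once $\tau-t_0$ is small. Therefore $\Theta=\Theta^\sigma$ on $(0,\tau)$.

We also have $[\rho]_{2\sigma}\lesssim1/\eta$, $|[\rho\tilde e]_{2\sigma}|^2\le[\rho]_{2\sigma}[\rho|\tilde e|^2]_{2\sigma}$, and $\|[\rho1_{\{\rho>A\}}]_{2\sigma}\|^2_{L^2(G)}\lesssim\cH^2/\sigma\le\cH/\eta$. So the last two terms of \eqref{fin} are bounded by a multiple of $\sigma+\eta^{-1}\int_0^\tau\cH$.

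The function $(\Lambda\xi-\xi^\gamma)_+$ is bounded and Lipschitz. Comparing $h_\Lambda$ with its counterpart for $(\varrho,U)$, which is Lipschitz in $x$, gives
\[
S_\Lambda(\sigma)\le CX+C_\Lambda\Big(\sigma+\int_0^\tau\cH\Big).
\]
By \eqref{coer}, the hypothesis of Proposition \ref{prop:mor} holds with a multiple of $X$. For $\Lambda=1$ it gives $\cP(\sigma)+\cW(\sigma)\lesssim X$. Then \eqref{c2} and \eqref{c3} yield $\|\rho\dot\chi\|_1+\|\nabla\chi\|_2^2\lesssim X^{1+\kappa}$. For the term $\cW(\sigma)$ in \eqref{fin} we use the same proposition with a general $\Lambda$. Altogether,
\[
X\le C\Big(\frac1\Lambda+C_\Lambda\sqrt\eta+X^\kappa+C_{\Lambda,\eta}(\tau-t_0)\Big)X .
\]
Choose $\Lambda$ large, then $\eta$ small, and then $\tau$ close to $t_0$. We obtain $X\le X/2$, which contradicts $X>0$. Hence $t_0=T$, and $(\rho,v)=(\varrho,U)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CT} C.~Cao, E.S.~Titi, Global well-posedness of the three-dimensional viscous primitive equations of large scale ocean and atmosphere dynamics. {\it Ann. of Math.} {\bf 166} (2007), 245--267.

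\bibitem{CKSTT} J.~Colliander, M.~Keel, G.~Staffilani, H.~Takaoka, T.~Tao, Global existence and scattering for rough solutions of a nonlinear Schr\"odinger equation on $\R^3$. {\it Comm. Pure Appl. Math.} {\bf 57} (2004), 987--1014.

\bibitem{DL} R.J.~DiPerna, P.-L.~Lions, Ordinary differential equations, transport theory and Sobolev spaces. {\it Invent. Math.} {\bf 98} (1989), 511--547.

\bibitem{Fei} E.~Feireisl, On compactness of solutions to the compressible isentropic Navier--Stokes equations when the density is not square integrable. {\it Comment. Math. Univ. Carolin.} {\bf 42} (2001), 83--98.

\bibitem{FGSW} E.~Feireisl, P.~Gwiazda, A.~\'Swierczewska-Gwiazda, E.~Wiedemann, Dissipative measure-valued solutions to the compressible Navier--Stokes system. {\it Calc. Var. Partial Differential Equations} {\bf 55} (2016), Art.~141.

\bibitem{FJN} E.~Feireisl, B.J.~Jin, A.~Novotn\'y, Relative entropies, suitable weak solutions, and weak-strong uniqueness for the compressible Navier--Stokes system. {\it J. Math. Fluid Mech.} {\bf 14} (2012), 717--730.

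\bibitem{FN} E.~Feireisl, A.~Novotn\'y, {\it Singular Limits in Thermodynamics of Viscous Fluids}. Birkh\"auser, Basel, 2009.

\bibitem{FNP} E.~Feireisl, A.~Novotn\'y, H.~Petzeltov\'a, On the existence of globally defined weak solutions to the Navier--Stokes equations. {\it J. Math. Fluid Mech.} {\bf 3} (2001), 358--392.

\bibitem{GNT} H.~Gao, \v S.~Ne\v casov\'a, T.~Tang, On weak-strong uniqueness and singular limit for the compressible primitive equations. arXiv:1906.01022.

\bibitem{HIRZ} M.~Hieber, Y.~Iida, A.~Roy, T.~Z\"ochling, The Lagrangian approach to the compressible primitive equations. arXiv preprint, 2025.

\bibitem{HJMZ} M.~Hieber, Q.~Jiu, L.~Ma, T.~Z\"ochling, Global strong well-posedness for large data of the 2D compressible primitive equations. arXiv:2612.08433.

\bibitem{HM} M.~Hieber, P.B.~Mucha, Existence of weak solutions to the three dimensional compressible primitive equations. arXiv:2612.10598.

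\bibitem{LV} I.~Lacroix-Violet, A.~Vasseur, Global weak solutions to the compressible quantum Navier--Stokes equation and its semi-classical limit. {\it J. Math. Pures Appl.} {\bf 114} (2018), 191--210.

\bibitem{LTW} J.-L.~Lions, R.~Temam, S.~Wang, New formulations of the primitive equations of atmosphere and applications. {\it Nonlinearity} {\bf 5} (1992), 237--288.

\bibitem{Lio} P.-L.~Lions, {\it Mathematical Topics in Fluid Mechanics. Vol.~2}. Oxford Univ. Press, New York, 1998.

\bibitem{LT19} X.~Liu, E.S.~Titi, Global existence of weak solutions to the compressible primitive equations of atmospheric dynamics with degenerate viscosities. {\it SIAM J. Math. Anal.} {\bf 51} (2019), 1913--1964.

\bibitem{LT20} X.~Liu, E.S.~Titi, Zero Mach number limit of the compressible primitive equations part I: Well-prepared initial data. {\it Arch. Rational Mech. Anal.} {\bf 238} (2020), 705--747.

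\bibitem{LT21} X.~Liu, E.S.~Titi, Local well-posedness of strong solutions to the three-dimensional compressible primitive equations. {\it Arch. Rational Mech. Anal.} {\bf 241} (2021), 729--764.

\bibitem{WDJ} F.~Wang, C.~Dou, Q.~Jiu, Global weak solutions to 3D compressible primitive equations with density-dependent viscosity. arXiv:1712.04180.

\end{thebibliography}
\end{document}
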